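# Random hopping fermions on bipartite lattices: Freezing of inverse participation ratios and the logarithmic correction to their correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study low-energy states of two-dimensional fermions with sublattice symmetry. Renormalization group arguments have predicted that their inverse participation ratios tend to constants, with spatial correlations decaying as $1/r^2$. We examine these predictions without replicas or perturbation theory. For the $\pi$-flux lattice with a random vector potential of running variance, the standard effective model of the problem, we prove the first prediction at every disorder strength and correct the second. Summed over radial shells, the correlation decays as $r^{-2}(\ln r)^{-3/2}$, with an explicit amplitude that depends on the random mass coupling. For independent log-normal hopping amplitudes, we prove a two-sided bound on the inverse participation ratio in terms of the dynamical exponent, valid at all energies.

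## I. INTRODUCTION

The band center of a two-dimensional bipartite random hopping model is critical, and Gade and Wegner predicted that the density of states (DOS) diverges there [1]. In the Dirac description [2,3], a random mass of strength $g_M$ feeds the random vector potential, whose variance at the length $e^l$ grows as

$$g(l)=g_A+\frac{g_M^2}{\pi}\,l .\tag{1.1}$$

Motrunich, Damle, and Huse [4] noticed that $g(l)$ eventually exceeds the freezing threshold $2\pi$ [5]. They introduced an effective model with a pure vector potential of variance (1.1), and obtained $\rho(E)\sim E^{-1}\exp(-c|\ln E|^{2/3})$. Field theories have since given the same form [6,7].

Yamada and Fukui [8] extended the analysis to wave functions. Replacing averages by "typical" values in the renormalization group (RG) equations, they found that the inverse participation ratios (IPR) tend to constants and that their correlations decay as $1/r^2$. Later work has studied multifractality in these classes [9]. To our knowledge, neither prediction has been proved, and the second has not been refined. It needs refinement, since $1/r^2$ is not summable in the plane.

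More is known about the Gibbs measure of one particle in a log-correlated potential, which describes an exact zero mode. For a scale-dependent variance and fixed $\ln r/\ln L$, where $L$ is the system size, the overlap distribution is the ratio of the temperature to a scale-dependent freezing temperature [10,11]. For a fixed variance, logarithmic corrections with exponent $3/2$ have been predicted [12]. These results guided us. They do not apply to the Green function of a large system, however, which involves a finite density of levels and is not a Gibbs weight.

In this paper we treat the Green function directly. For the effective model we prove that the IPR stay positive, and that their correlations obey

$$P^{(q,1)}(r)\simeq\frac{P^{(q)}}{\sqrt2\,q\,g_M\,r^2(\ln r)^{3/2}}\tag{1.2}$$

in the sense of sums over radial shells. The law holds for $1\ll\ln r\ll|\ln\omega|^{2/3}$, where $\omega$ is the energy scale. We also exclude the pure $1/r^2$ law for the exact average from which Ref. [8] starts. Our upper bound on the correlations allows arbitrary additional hopping disorder, and therefore gives a theorem for independent hopping amplitudes as well.

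Section II defines the models. Section III derives the upper bound, and Sec. IV relates low-energy states to the peaks of the random potential. The main results, Theorems 1–3, are stated and proved in Sec. V. Section VI contains concluding remarks.

## II. MODEL

### A. Lattice models

We use a square lattice on a torus of even side $L$. A site is even or odd according to the sign $\epsilon_x=(-1)^{x_1+x_2}$. Given a Hermitian nearest-neighbor hopping matrix $H_0$ and a real field $\theta$, set

$$H=TH_0T,\qquad T_{xy}=\delta_{xy}\,e^{-\epsilon_x\theta_x/2}.\tag{2.1}$$

This is the lattice form of a random vector potential [4]. Adding a constant to $\theta$ does not change $H$.

We construct $\theta$ scale by scale. Let $\chi\ge0$ be a smooth radial function supported in $|u|\le1/2$, with $\int\chi^2=1$. Let $W$ be white noise on the continuous torus times $[0,\ln L]$. For a nondecreasing function $\sigma\ge0$, define

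$$S_l(x)=\int_0^l\!\!\int e^{-s}\chi\big(e^{-s}(x-u)\big)W(d^2u,ds),\qquad \theta_x=\int_0^{\ln L}\sigma(s)\,dS_s(x).\tag{2.2}$$

Each $S_l(x)$ is a Brownian motion in $l$, and $dS_s(x)\,dS_s(y)=K_s(x-y)\,ds$, where

$$0\le K_s\le1,\quad K_s(y)=0\ \text{ for }|y|\ge e^s,\quad 1-K_s(y)\le C|y|^2e^{-2s},\quad|\nabla K_s|\le Ce^{-s}.\tag{2.3}$$

We write $\theta^{<l}$ and $\theta^{>l}$ for the contributions of $s<l$ and $s>l$, and put $V(l)=\int_0^l\sigma^2ds$. We study two models.

*Model R (running variance).* Here $H_0$ is the clean $\pi$-flux lattice, with amplitudes $(-1)^{x_2}$ on horizontal bonds and $1$ on vertical bonds. We take $\sigma^2(l)=2g(l)/\pi$, with any $g_A\ge0$ and $g_M>0$. This is the effective model of Ref. [4], whose random surface is $\theta/2$ up to a sign. Note that

$$2/\sigma(l)=\sqrt{2\pi/g(l)},\qquad \sigma(l)\asymp\sqrt l,\qquad V(l)\asymp l^2\qquad(l\to\infty).$$

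*Model I (independent hopping).* The amplitudes are $t^0_{xy}e^{\xi_{xy}}$, with independent centered Gaussians $\xi_{xy}$ of variance $w^2$. The matrix $t^0$ is that of the $\pi$-flux lattice, or of the honeycomb lattice drawn as a brick wall. Section V C puts this model in the form (2.1).

Throughout, $H_0$ is independent of $W$, and its law is invariant under even translations up to a gauge transformation. In Model R, odd translations combined with $\theta\to-\theta$ are also symmetries.

### B. Green functions

For $\omega>0$ let

$$Q=\frac{\omega}{\omega+iH}=\frac{\omega^2}{\omega^2+H^2}-\frac{i\omega H}{\omega^2+H^2},\qquad p_x=Q_{xx},\qquad c_{xy}=|Q_{xy}|^2 .$$

Then $p_x\in(0,1]$ is the weight at $x$ of the states with $|E|\lesssim\omega$. The first term of $Q$ equals $QQ^\dagger$ and connects equal sublattices. The second connects opposite ones. Hence

$$\sum_yc_{xy}=p_x,\qquad c_{xy}=c_{yx},\qquad\sum_{y:\,\epsilon_y\ne\epsilon_x}c_{xy}=\tfrac12\omega\,\partial_\omega p_x,\tag{2.4}$$

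and the Cauchy–Schwarz inequality gives

$$c_{xy}\le p_xp_y\qquad(\epsilon_x=\epsilon_y).\tag{2.5}$$

Let $\Pi_y$ be the projector on site $y$. Differentiating (2.1) gives

$$\partial Q/\partial\theta_y=\tfrac12\epsilon_y\,[Q\Pi_y(1-Q)+(1-Q)\Pi_yQ].$$

Since $Q_{yx}=\epsilon_x\epsilon_yQ_{xy}^*$, it follows that

$$dp_0=\sum_yc_{0y}\,(d\theta_0-d\theta_y).\tag{2.6}$$

In particular, $p_0$ is nonincreasing in every $\theta_y$ with $y\ne0$.

An overline denotes the disorder average. The smoothed integrated DOS, the dynamical exponent, and the IPR are

$$N=\overline{p_0},\qquad\frac1z=\frac12\frac{d\ln N}{d\ln\omega},\qquad P^{(q)}=\frac{\overline{p_0^q}}{N}.$$

For even $y$ we define two correlation functions,

$$P^{(q_1,q_2)}(y)=\frac{\overline{p_0^{q_1-1}\,c_{0y}\,p_y^{q_2-1}}}{N},\qquad\widetilde P^{(q_1,q_2)}(y)=\frac{\overline{p_0^{q_1}p_y^{q_2}}}{N}.\tag{2.7}$$

Up to numerical factors, $P^{(q)}$ and $\widetilde P^{(q_1,q_2)}$ are the averages defined in Ref. [8], taken at $E=0$. The two functions (2.7) agree when a single pair of levels $\pm E$ dominates. Only the first retains the sum rule that expresses the normalization of wave functions.

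Indeed, by (2.4), $\mu(y)=\overline{c_{0y}}/N$ is a probability distribution. It equals $P^{(1,1)}(y)$ on even sites and has total mass $1/z$ on odd sites. With a prime restricting a sum to even sites, we denote its even tail by

$$m(l)=\sum_{|y|>e^l}{}'\;\mu(y).$$

The constants $c,C$ never depend on $\omega$, $L$, or the distances. In Model R they may depend on $g_A$, $g_M$, $\chi$ and the moment indices.

## III. SCALE-BY-SCALE ANALYSIS

### A. Weighted averages

Let $\langle X\rangle=\overline{p_0X}/N$. This average describes the disorder as seen from a low-energy state.

**Lemma 1.** (a) If $F$ is $C^1$ and $\beta_s$ is square integrable and adapted to $S_s(0)$, then

$$\overline{F(p_0)\int\beta_s\,dS_s(0)}=\sum_y\overline{F'(p_0)\,c_{0y}\int\sigma(s)\beta_s[1-K_s(y)]\,ds}.\tag{3.1}$$

In particular,

$$\langle\theta_0^{<l}\rangle=\int_0^l\sigma^2(s)\sum_y\mu(y)[1-K_s(y)]\,ds.\tag{3.2}$$

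(b) For finitely many linear functionals $X_a$ of $W$,

$$\langle\max_aX_a\rangle\le\overline{\max_aX_a}+\sum_y\mu(y)\max_a|\mathrm{Cov}(X_a,\theta_0-\theta_y)|.$$

(c) If $X$ depends only on the noise with $s<l$, then $\langle|X|\rangle\le e^{4V(l)}\big(\overline{X^2}\big)^{1/2}$.

*Proof.* Part (a) is Gaussian integration by parts for adapted integrands [13], with the derivative (2.6).

For (b), use the Gaussian covariance identity [14]

$$\mathrm{Cov}(f_1,f_2)=\int_0^1\overline{Df_1(W)\cdot Df_2\big(tW+\sqrt{1-t^2}\,W'\big)}\,dt,$$

where $W'$ is an independent copy of $W$. Take $f_1=p_0$ and $f_2=\max_aX_a$, and insert (2.6).

For (c), fix all other randomness. By (2.6) and (2.4), the squared gradient of $\ln p_0$ in the noise with $s<l$ is at most $4V(l)$. Gaussian concentration and Jensen's inequality give $\overline{p_0^2}\le e^{8V(l)}(\overline{p_0})^2$ for the conditional averages. Now apply Cauchy–Schwarz. ∎

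### B. Upper bound on the correlations

**Proposition 2.** For each $\delta\in(0,1)$ there is a constant $C_\delta$, independent of $H_0$ and $\sigma$, with the following property. If $F$ is $C^1$ with $F(0)=0$ and $0\le F'\le1$, and if $l\ge l_0+C_\delta$ with $\sigma(l_0)>0$, then

$$\frac1N\sum_{|y|>e^l}{}'\;\overline{F'(p_0)c_{0y}}\le\frac{2+4\delta}{\sigma(l_0)}\,\frac{\overline{F(p_0)}}N+C_\delta\,e^{-2\delta(l-l_0)}.\tag{3.3}$$

The proof first shows that a site correlated with a distant one rarely sits on an unusually high peak of $\theta$. It then converts this constraint into (3.3) by a choice of $\beta$ in (3.1).

*Proof. Step 1.* For an integer $j\ge l_0+1$, consider the shell $A_j=\{y:e^j<|y|\le e^{j+1}\}$ and set

$$X_j(x)=\int_{j-1}^j[S_s(x)-S_{l_0}(x)]\,ds,\qquad u_j=(2+\delta)(j-l_0).$$

Let $\mathcal B_j$ be the event that $X_j(y)>u_j$ for some $y\in A_j$.

The field $X_j$ has variance at most $j-l_0$. By (2.3), its increments have variance at most $C|x-x'|^2e^{-2l_0}$. Its expected supremum on a square of side $e^{l_0}$ is therefore bounded. The shell is covered by $Ce^{2(j-l_0)}$ such squares, so the Borell–TIS inequality [15] gives

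$$\Pr(\mathcal B_j)\le Ce^{2(j-l_0)}e^{-(2+\delta)^2(j-l_0)/2}\le Ce^{-2\delta(j-l_0)}.$$

The event $\mathcal B_j$ depends only on the noise in the region $s\le j$, $|u|>e^j/2$. This noise does not enter $\theta_0$, and it enters every other $\theta_x$ and every $X_j(y)$ with nonnegative coefficients. Fix all remaining randomness. Then $1_{\mathcal B_j}$ is increasing and, by (2.6), $p_0$ is decreasing in a Gaussian vector with nonnegative covariances. Increasing functions of such a vector are positively correlated [16]. Hence $\overline{p_01_{\mathcal B_j}}\le N\Pr(\mathcal B_j)$.

Translating by $-y$ and using (2.4), we obtain

$$\sum_{y\in A_j}{}'\;\overline{c_{0y}1_{X_j(0)>u_j}}=\sum_{y\in A_j}{}'\;\overline{c_{0y}1_{X_j(y)>u_j}}\le\overline{p_01_{\mathcal B_j}}\le CNe^{-2\delta(j-l_0)}.\tag{3.4}$$

*Step 2.* Put $\gamma=2+2\delta$ and $U_s=S_s(0)-S_{l_0}(0)-\gamma(s-l_0)$. Choose $\beta_s=\delta^2e^{-\delta U_s}$ from $s=l_0$ until the first time $s_*$ at which $\int\beta\,ds=1$ or $s=\ln L$. Set $\beta=0$ otherwise. Itô's formula for $e^{-\delta U}$ gives, for every realization,

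$$\int\beta_s\,dS_s(0)=\delta\big(1-e^{-\delta U_{s_*}}\big)+\Big(\gamma+\frac\delta2\Big)\int\beta_s\,ds\le2+4\delta .$$

The left side of (3.1) is thus at most $(2+4\delta)\overline{F(p_0)}$. All terms on its right side are nonnegative.

Let $y\in A_j$ and suppose that $X_j(0)\le u_j$. By Jensen's inequality,

$$\delta^2\int_{j-1}^je^{-\delta U_s}ds\ge\delta^2e^{\delta^2(j-l_0)-\delta\gamma/2}\ge1$$

once $j-l_0$ exceeds a constant depending on $\delta$. Then $\int_{l_0}^j\beta\,ds=1$. Since $K_s(y)=0$ for $s\le j$, the integral on the right of (3.1) is at least $\sigma(l_0)$.

This bounds the part of the sum (3.3) with $X_j(0)\le u_j$ by the first term on its right side. The remaining part is bounded by summing (3.4) over $j\ge l-1$. ∎

In Model R, take $l_0=l-\sqrt l$ and then let $\delta\to0$. Uniformly in $\omega$, $L$ and $F$, we get

$$\frac1N\sum_{|y|>e^l}{}'\;\overline{F'(p_0)c_{0y}}\le\frac2{\sigma(l)}\Big[\frac{\overline{F(p_0)}}N+o(1)\Big]\qquad(l\to\infty).\tag{3.5}$$

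The choice $F(p)=p$ gives $m(l)\le[2+o(1)]/\sigma(l)$.

## IV. PEAKS OF THE RANDOM POTENTIAL

In this section and in Secs. V A and V B we consider Model R. We put $\lambda=|\ln\omega|$, and assume that $\omega$ is small and $L\ge1/\omega$.

We often use the following union bound. The largest modulus of $n$ centered Gaussians of variance at most $v$ has mean at most $C\sqrt{v\ln2n}$. It exceeds $C\sqrt{v(J+\ln2n)}$ with probability at most $e^{-J}$.

### A. Height of the peaks

Let $M_\ell$ be the median of the maximum of $\theta^{<\ell}$ over $2\mathbb Z^2\cap[0,e^\ell]^2$. The next lemma is a standard comparison with a tree [10,11].

**Lemma 3.** As $\ell\to\infty$, we have $[1-o(1)]\int_0^\ell2\sigma\,ds\le M_\ell\le C\ell^{3/2}$.

*Proof.* The upper bound is the union bound. For the lower bound, fix a large integer $B$ and put $\tau=\ln2B$. A square of side $D$ contains $B^2$ squares of side $D/2B$ separated by gaps $D/2B$. Repeat this subdivision $\lfloor\ell/\tau\rfloor-1$ times, and choose a point of $2\mathbb Z^2$ in each final square.

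If two points separate at step $i$, their values of $\theta^{<\ell}$ have mean square difference at least $2V(\ell-i\tau)$. This dominates the mean square difference for a branching random walk whose $i$th step has variance $v_i=V(\ell-i\tau)-V(\ell-i\tau-\tau)$. By the Sudakov–Fernique inequality [15], the expected maximum of $\theta^{<\ell}$ is at least that of the walk.

Following the best child at each step gains $[1-o_B(1)]\,2\sqrt{\tau v_i}$ on average. Moreover, $\sqrt{\tau v_i}$ is at least the integral of $\sigma$ over the corresponding interval. Sum over $i$, and let $\ell\to\infty$ and then $B\to\infty$. Mean and median differ by $O(\sqrt{V(\ell)})=O(\ell)$. ∎

### B. Low-energy states

We first record a trial-state bound in the spirit of Ref. [4].

**Lemma 4.** We have $N\ge\exp(-C_1\lambda^{2/3})$.

*Proof.* Let $\ell=\lambda^{2/3}$, and let $\Lambda$ be the centered square of half-side $\lceil e^\ell\rceil+2$. Put $f(2n)=(-1)^{n_1+n_2}$ for $2n\in\Lambda$ and $f=0$ elsewhere. Then $H_0f$ is supported on a set $\partial$ of $O(e^\ell)$ odd sites, all at distance at least $e^\ell$ from the origin. The vector $\psi=T^{-1}f$ satisfies

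$$\|H\psi\|^2/\|\psi\|^2\le C\exp\big(\ell+\max_\partial\theta-\theta_0\big).$$

With probability at least $1/2$, we have $\max_\partial\theta-\theta_0^{>\ell}\le C\ell^{3/2}=C\lambda$. The Gaussian $\theta_0^{<\ell}$ is independent of this event and has variance of order $\lambda^{4/3}$. Therefore $\|H\psi\|\le\omega\|\psi\|$ with probability at least $e^{-C\lambda^{2/3}}$.

In that case Jensen's inequality gives $\sum_{x\in\Lambda}p_x\ge(\psi,QQ^\dagger\psi)/\|\psi\|^2\ge1/2$. Average, and divide by $|\Lambda|$. ∎

The horizontal and vertical parts of $H_0$ anticommute. Consequently, for $f=T\psi$ and any $x_0$,

$$h(n)=(-1)^{n_1+n_2}f(x_0+2n)\quad\text{obeys}\quad|\Delta h(n)|=|(H_0T^{-1}H\psi)(x_0+2n)|,\tag{4.1}$$

where $\Delta$ is the lattice Laplacian. We use two standard facts about harmonic functions.

- On a square of side $R$, we can write $h=h'+h''$, where $h'$ is harmonic with the same boundary values as $h$, and $|h''|\le CR^2\max|\Delta h|$.
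- At distance $d$ from the boundary, the nearest-neighbor differences of $h'$ are at most $(C/d)\max|h'|$ [17].

The next lemma says that a low-energy state has little weight at a site lying far below the surrounding peaks. Its iteration is modeled on dimension bounds for harmonic functions [18].

**Lemma 5.** Let $\ell\le\lambda^{2/3}$ be large, and let $\ell\le J\le\ell^3$. Let $\Lambda$ be the centered square of half-side $\ell^6e^\ell$, and put $\Omega=\max_{x\in\Lambda}|\theta_x^{>\ell}-\theta_0^{>\ell}|$. There is an event $\mathcal G$, determined by $\theta^{<\ell}$, with $\Pr(\mathcal G^c)\le2e^{-J}$, on which

$$p_0\le C\,e^{\theta_0^{<\ell}-M_\ell+\Omega}\Big(\sum_{x\in\Lambda}p_x+\omega^2e^{C\ell\sqrt J}\Big).\tag{4.2}$$

*Proof.* Take $x_0=0$ in (4.1), and consider $h$ on the square $|n|_\infty\le2R$, with $R=\lfloor\ell^6e^\ell/5\rfloor$. Let $k=\lceil\ell^3\rceil$. Divide the square into $O(\ell^6)$ cells of side $R/(C_0k)$, where $C_0$ is a large constant.

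Let $\mathcal G$ be the event that $|\theta^{<\ell}|\le C\ell\sqrt J$ on $\Lambda$, and that every cell contains a point $n$ with $\theta^{<\ell}_{2n}\ge M_\ell$. Call the set of these points $Y$. Each cell contains at least $c\ell^6$ copies of the square defining $M_\ell$, at mutual distances at least $e^\ell$. The fields in these copies are independent. Hence

$$\Pr(\mathcal G^c)\le e^{-J}+C\ell^6\,2^{-c\ell^6}\le2e^{-J}.$$

Let $a_i$ be the maximum of $|h'|$ on $|n|_\infty\le R+iR/k$. Compare each point with a point of $Y$ in its cell. For large $C_0$, the difference estimate gives $a_i\le\max_Y|h'|+a_{i+1}/2$. Iterating $k$ times and restoring $h''$, we find

$$|h(0)|\le2\max_Y|h|+2^{-k}\max|h|+CR^2\max|\Delta h|.\tag{4.3}$$

Subtract a constant from $\theta$ so that $\theta_0^{>\ell}=0$. On $\mathcal G$ we then have

$$\max_Y|h|^2\le e^{-M_\ell+\Omega}\max_\Lambda|\psi|^2,$$

$$\max|h|^2\le e^{C\ell\sqrt J+\Omega}\max_\Lambda|\psi|^2,\qquad\max|\Delta h|^2\le e^{C\ell\sqrt J+\Omega}\max_\Lambda|H\psi|^2 .$$

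Since $\ell^{3/2}\le\ell\sqrt J\le\ell^{5/2}\ll k$, Eq. (4.3) and Lemma 3 imply

$$|\psi_0|^2\le Ce^{\theta_0^{<\ell}-M_\ell+\Omega}\sum_{x\in\Lambda}\Big(|\psi_x|^2+e^{C\ell\sqrt J}|(H\psi)_x|^2\Big).$$

Apply this to each column of $Q$ and sum over the columns. Equation (2.4) and the bound $\|HQ\|\le\omega$ give (4.2), after $|\Lambda|$ is absorbed in $e^{C\ell\sqrt J}$. ∎

By symmetry, the lemma also holds around an odd site, with $\theta$ replaced by $-\theta$.

For $x\in\Lambda$, Eq. (2.3) bounds the variance of $\theta_x^{>\ell}-\theta_0^{>\ell}$, and its covariance with any $\theta_0-\theta_y$, by

$$C\int_\ell^\infty\sigma^2(s)\min(1,\ell^6e^{\ell-s})\,ds\le C\ell\ln\ell .$$

The union bound and Lemma 1(b) therefore give

$$\Pr\big(\Omega>C\sqrt{J\ell\ln\ell}\,\big)\le e^{-J},\qquad\langle\Omega\rangle\le C\ell\ln\ell.\tag{4.4}$$

## V. CORRELATION FUNCTIONS

### A. One-point functions

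**Theorem 1.** In Model R, for every $q\ge1$, all sufficiently small $\omega$, and all even $L\ge1/\omega$,

$$\frac1{z(\omega)}\le C|\ln\omega|^{-1/3},\qquad c\le P^{(q)}\le1 .$$

Thus the multifractal exponent $\tau(q)$ vanishes for all $q\ge1$, for the true averages and at every disorder strength.

*Proof.* We must bound the mass of $\mu$ on odd sites. Choose

$$J=A\lambda^{2/3},\qquad\ell=a\lambda^{2/3},\qquad l_1=a'\lambda^{2/3},$$

with $A=C_1+3$. Take $a\le1$ so small that $\omega^2e^{C\ell\sqrt J}\le1$ in (4.2). By Lemma 3, $M_\ell\ge ca^{3/2}\lambda$.

First let $y$ be odd with $|y|\le e^{l_1}$. The difference $\theta_0^{<\ell}-\theta_y^{<\ell}$ has variance at most $Cl_1^2$. If $a'\le1$ is small enough, it is below $M_\ell/2$ except with probability $e^{-J}$. Multiply the bounds (4.2) at $0$ and at $y$, and use (4.4). Outside an event of probability $Ce^{-J}$,

$$c_{0y}^2\le p_0p_y\le e^{-3M_\ell/2+o(\lambda)},$$

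where the first inequality follows from (2.4). Hence $\overline{c_{0y}}\le Ce^{-J}$. By Lemma 4, these sites carry a total $\mu$-mass of at most $Ce^{2l_1-J}/N\le Ce^{-\lambda^{2/3}}$.

For the distant sites, Eq. (3.2) gives

$$V(l_1)\sum_{|y|>e^{l_1}}\mu(y)\le\langle\theta_0^{<l_1}\rangle .$$

Since $p_0\le1$, we have $\exp(t\langle\theta_0^{<l_1}\rangle)\le e^{t^2V(l_1)/2}/N$ for every $t>0$. Optimizing over $t$ yields

$$\sum_{|y|>e^{l_1}}\mu(y)\le\sqrt{2\ln(1/N)/V(l_1)}\le C\lambda^{-1/3}.$$

This proves the bound on $1/z$.

Next, by (2.5) and Cauchy–Schwarz, $\mu(y)\le P^{(2)}$ for each even $y$. Summing over $|y|\le e^l$, with $l\ge0$, gives

$$P^{(2)}\ge ce^{-2l}\,[1-1/z-m(l)].\tag{5.1}$$

By (3.5), we can fix $l$ so that $m(l)\le1/4$ for all $\omega$. Thus $P^{(2)}\ge c$. Finally, $P^{(q)}=\langle p_0^{q-1}\rangle$ is at least $P^{(2)}$ for $1\le q\le2$, and at least $(P^{(2)})^{q-1}$ for $q\ge2$. ∎

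### B. Two-point functions

**Theorem 2.** In Model R, let $q,q_1,q_2\ge1$. The following statements hold uniformly in even $L\ge1/\omega$.

(a) If $r\to\infty$ and $\ln r/|\ln\omega|^{2/3}\to0$, then

$$\sum_{|y|>r}{}'\;P^{(q,1)}(y)=[1+o(1)]\,\frac{P^{(q)}}q\sqrt{\frac{2\pi}{g(\ln r)}}.\tag{5.2}$$

(b) In the same regime,

$$\frac c{\sqrt{\ln r}}\le\sum_{r<|y|\le r^2}{}'\;P^{(q_1,q_2)}(y)\le\frac C{\sqrt{\ln r}}.$$

(c) The lower bound in (b) also holds for $\widetilde P^{(q_1,q_2)}$. Moreover, for all large $r$,

$$\limsup_{\omega\to0}\sum_{|y|\le r}{}'\;\widetilde P^{(q_1,q_2)}(y)\le C\sqrt{\ln r}.$$

Subtracting (5.2) at $r^b$ from (5.2) at $r$, for any fixed $b>1$, gives the shell sums of (1.2). A pure $1/r^2$ law would make the sums in (b) and (c) grow as $\ln r$. The power $2$ of Ref. [8] is therefore correct in this model, but a logarithmic suppression is present for both definitions (2.7).

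*Proof of (a).* Let $\ell\to\infty$ with $\ell=o(\lambda^{2/3})$. Apply Lemma 5 with $J=\min(\ell^3,4A\lambda^{2/3})$, where $A=C_1+3$. Then $\ell\sqrt J=o(\lambda)$, so $\omega^2e^{C\ell\sqrt J}\le N$ by Lemma 4. Taking the logarithm of (4.2), we have for every realization

$$\theta_0^{<\ell}\ge M_\ell-C-\Omega-\ln\frac{\sum_{x\in\Lambda}p_x+N}{p_0}-X,\qquad X=(M_\ell+|\theta_0^{<\ell}|)1_{\mathcal G^c}.$$

By Jensen's inequality, the weighted average of the logarithm is at most $\ln(|\Lambda|+1)=O(\ell)$.

For the last term, $(\overline{X^2})^{1/2}\le C\ell^{3/2}e^{-J/4}$. If $J=\ell^3$, Lemma 1(c) gives $\langle X\rangle\to0$. Otherwise the same conclusion follows from $\langle X\rangle\le\overline X/N$ and Lemma 4. Together with (4.4) and Lemma 3, this gives

$$\langle\theta_0^{<\ell}\rangle\ge[1-o(1)]\int_0^\ell2\sigma\,ds.\tag{5.3}$$

On the other hand, (2.3) implies

$$\sum_y\mu(y)[1-K_s(y)]\le1/z+m(s-\ln\ell)+C\ell^{-2}.$$

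Insert this in (3.2) and shift the integration variable by $\ln\ell$. We obtain

$$\langle\theta_0^{<\ell}\rangle\le\int_0^\ell\sigma^2m\,ds+C\ell\ln\ell+C\ell^2/z.\tag{5.4}$$

By Theorem 1, both error terms are $o(\ell^{3/2})$.

Now put $l=\ln r$ and $\ell=(1+\alpha)l$, with $\alpha>0$ fixed. Combine (5.3) and (5.4), and bound the integral over $[0,l]$ by (3.5). Since $m$ is nonincreasing,

$$\alpha l\,\sigma^2(\ell)\,m(l)\ge\int_l^\ell\sigma^2m\,ds\ge2\alpha l\,\sigma(l)-o(l^{3/2}).$$

Hence $\liminf\sigma(l)m(l)\ge2/(1+\alpha)$. Letting $\alpha\to0$ and recalling (3.5), we conclude that

$$m(l)=[2+o(1)]/\sigma(l).\tag{5.5}$$

For general $q$, apply (3.5) to both $F(p)=p^q/q$ and $F(p)=p-p^q/q$. The two left sides add up to $m(l)$. By (5.5), both inequalities must be asymptotic equalities. The first is (5.2), since $P^{(q)}\ge c$. ∎

*Proof of (b).* The upper bound follows from $p_x\le1$ and (5.5). For the lower bound, we show that little of the mass comes from small $p_0$ or $p_y$.

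Equations (2.4) and (2.5) give, for any $l'\ge0$,

$$\langle1_{p_0<\eta}\rangle\le Ce^{2l'}\eta+m(l')+1/z .$$

Choose $l'$ large and then $\eta$ small. For small $\omega$ we then have $\langle1_{p_0<\eta}\rangle+\eta\le1/100$.

Take $F(p)=\eta^2p/(\eta^2+p)$. It satisfies $F(p)\le p\,(1_{p<\eta}+\eta)$, and $F'(p)\ge1/4$ for $p\le\eta^2$. By (3.5), configurations with $p_0<\eta^2$ contribute at most $[0.08+o(1)]/\sigma(l)$ to $m(l)$. Translation invariance gives the same bound for $p_y<\eta^2$.

The whole shell $r<|y|\le r^2$ has mass $[2-\sqrt2+o(1)]/\sigma(l)$ by (5.5). A fixed fraction of this mass thus has $p_0,p_y\ge\eta^2$, which proves the claim. ∎

*Proof of (c).* The lower bound follows from (b) and (2.5). For the upper bound, it suffices to estimate $\langle\sum_{|x|\le r}p_x\rangle$, with $r$ an integer.

Put $l=\ln r$ and subtract a constant so that $\theta_0=0$. Define

$$\Omega'=\max_{|x|_\infty\le r^4}|\theta_x|,\qquad j=\min(\lceil\Omega'/l\rceil+1,\,r).$$

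For each of the four classes $x_0+2\mathbb Z^2$, decompose the function (4.1) as $h'+h''$ on a square of side of order $r^4$. Then

$$|h'|\le e^{\Omega'/2}\|\psi\|,\qquad|h''|\le Cr^8e^{\Omega'/2}\|H\psi\|.$$

Require $h'$ to vanish at the points with $n_2\in\{0,1\}$ and $|n_1|\le2j$. These are $O(j)$ linear conditions on $\psi$. By harmonicity, they force $h'=0$ on $|n|_\infty\le j$.

If $j<r$, all differences of $h'$ of order below $j$ vanish at the origin. Those of order $j$ are at most $(Cj/r^4)^j\max|h'|$ on the inner half of the square, by $j$ applications of the difference estimate. Summing back $j$ times gives

$$|h'(n)|\le(Cj/r^3)^j\max|h'|\le r^{-1}e^{-\Omega'}\max|h'|\qquad(|n|_\infty\le r).$$

If $j=r$, this bound is trivially true. In either case,

$$|\psi_x|\le\|\psi\|/r+Cr^8e^{\Omega'}\|H\psi\|\qquad(|x|\le r).$$

Take $\psi=Q\phi$, and suppose that $\omega r^9e^{\Omega'}\le1$. Each row of $Q$ with $|x|\le r$ then has norm at most $C/r$ on a common subspace of codimension $O(j)$. The orthogonal complement contributes at most $O(j)$ to the squared Hilbert–Schmidt norm, because $\|Q\|\le1$. Therefore

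$$\sum_{|x|\le r}p_x\le C(1+\Omega'/l).\tag{5.6}$$

For $|x|_\infty\le r^4$ and $y\ne0$, Eq. (2.3) bounds $|\mathrm{Cov}(\theta_x-\theta_0,\theta_0-\theta_y)|$ by $C[1+\min(l,\ln|y|)]^2$. Lemma 1(b) and the bound $m(s)\le C/\sqrt s$ then give

$$\langle\Omega'\rangle\le Cl^{3/2}+Cl^2/z .$$

Let $\omega\to0$ at fixed $r$. Then $1/z\to0$, and the weighted probability that $\omega r^9e^{\Omega'}>1$ vanishes by Markov's inequality. On that event the sum is at most $Cr^2$. Averaging (5.6) completes the proof. ∎

### C. Independent hopping amplitudes

Proposition 2 used nothing about $H_0$ beyond stationarity and independence of $W$. We can therefore absorb the random mass in $H_0$.

**Theorem 3.** In Model I, for every $\delta>0$ there is $c_\delta>0$ such that, for all $w>0$, all $\omega>0$, and all even $L\ge4$,

$$c_\delta\Big[1-\frac1{z(\omega)}-\frac{\sqrt{2\pi}}w-\delta\Big]\le P^{(2)}\le1-\frac1{z(\omega)}.$$

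*Proof.* The upper bound holds because $P^{(2)}=\mu(0)$. For the lower bound we may assume $w^2\ge2\pi$ and $\delta<1$.

Take $\sigma(s)=\sigma1_{s\ge l_0}$, with $\sigma^2=2w^2/[\pi(1+\delta)]$. By Poisson summation, the spectral density of $\theta$ at a nonzero momentum $\mathbf k\in[-\pi,\pi]^2$ is at most

$$\sigma^2\sum_{\mathbf n\in\mathbb Z^2}\int_{l_0}^\infty e^{2s}\hat\chi\big(e^s|\mathbf k+2\pi\mathbf n|\big)^2ds\le\sigma^2\Big[\frac{2\pi}{|\mathbf k|^2}+o(1)\Big]\qquad(l_0\to\infty).$$

Here we used $\int_0^\infty t\,\hat\chi(t)^2dt=2\pi$ and the rapid decay of $\hat\chi$.

The factor $T$ adds $\zeta_{xy}=-(\theta_x-\theta_y)/2$ to the logarithm of the amplitude joining an even $x$ to an odd $y$. The symbol of $-\Delta$ is at most $|\mathbf k|^2$. Hence the covariance matrix of $\zeta$ has norm at most $\sigma^2[2\pi+o(1)]/4$. This is at most $w^2$ for some $l_0$ depending only on $\delta$.

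We can therefore realize $\xi$ as $\zeta+\xi'$, where $\xi'$ is Gaussian, independent of $W$, and stationary under even translations. Model I then has the form (2.1), with $H_0$ built from the amplitudes $t^0e^{\xi'}$.

Proposition 2 gives $m(l)\le\sqrt{2\pi}/w+5\delta$ for some $l$ depending only on $\delta$. Insert this in (5.1), whose derivation holds for both models, and rename $\delta$. ∎

For $w^2>2\pi$, freezing of the IPR thus follows from a statement about the DOS alone: it occurs whenever $1/z$ stays below $1-\sqrt{2\pi}/w$ by a fixed margin. If $N=\omega^{o(1)}$ in the thermodynamic limit, as Gade's law asserts, this condition holds outside a set of zero density in $\ln\omega$.

## VI. CONCLUDING REMARKS

We have proved that the IPR of the effective model remain finite at the band center, and we have found the law of their correlations. The weight beyond a distance $r$ is $\sqrt{2\pi/g(\ln r)}$. The exponent $3/2$ in (1.2) comes from differentiating this expression along the flow (1.1). The amplitude is proportional to $1/g_M$, so the correlation carries information about the rate of that flow.

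Three limitations should be noted.

1. Our observables are smoothed over an energy window of width $\omega$, and the correlation law concerns shell sums. We make no claim about individual eigenfunctions or pointwise asymptotics.
2. Theorems 1 and 2 take the flow (1.1) as part of the model. Their application to weak independent hopping rests on the RG arguments of Refs. [3,4,6], which we have not proved.
3. Theorem 3 is an unconditional inequality for the microscopic model, but we have not proved the Gade singularity for that model.

If the RG identification is correct, Eq. (5.2) also gives the wave function correlations of the weakly disordered random hopping model, with $g(l)$ its running coupling.
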